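\documentclass[11pt,letterpaper,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\TT}{\mathbb T}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cS}{\mathcal S}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\fX}{\mathfrak X}
\newcommand{\fo}{\mathfrak o}
\newcommand{\Diff}{\operatorname{Diff}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\gr}{\operatorname{graph}}
\newcommand{\exa}{\mathrm{ex}}
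\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}
\title[Unitary representations of observables]
{Unitary representations of observables and of central extensions of
volume-preserving diffeomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every central extension by the circle of the group of exact
volume-preserving diffeomorphisms of a closed manifold of dimension at least
three has a faithful smooth unitary representation, and also an irreducible
one, in which the circle acts by scalars. For the universal covering group it
follows that a Lichnerowicz cocycle comes from a smooth projective unitary
representation if and only if its periods over $2$-spheres are integers.

The method is to transgress observables to a degenerate closed $2$-form on a
group of Sobolev diffeomorphisms, where a substitute for the Liouville measure
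is available. It also gives a faithful prequantization representation of the
Lie algebra of observables of any integral closed form on a closed oriented
manifold.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{intro}

In quantum mechanics a symmetry group acts on the rays of a Hilbert space, and
what acts on the vectors is a central extension of the group. For an integral
symplectic manifold such an action is supplied by prequantization \cite{Kos}.
The Poisson algebra, which is a central extension of the Lie algebra of
Hamiltonian vector fields, acts on the sections of a line bundle, and the
Liouville measure provides the inner product.

The symmetry group of an incompressible fluid has central extensions too. Let
$M$ be a closed connected manifold of dimension $n\ge3$ with a volume form
$\mu$. Denote by $\fX_{\exa}(M,\mu)$ the Lie algebra of vector fields $X$ for
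which $\iota_X\mu$ is exact, and by $\Diff_{\exa}(M,\mu)$ the corresponding
connected group. Each closed $2$-form $\sigma$ defines a \emph{Lichnerowicz
cocycle}
\begin{equation}\label{lich}
c_\sigma(X,Y)=\int_M\iota_Y\iota_X\mu\wedge\sigma .
\end{equation}
Roger \cite{Roger} conjectured that these exhaust the continuous second
cohomology, and Janssens, Ryvkin and Vizman \cite{JRV} proved it. Central
extensions of the group with such cocycles were constructed by Ismagilov
\cite{Ism} and by Haller and Vizman \cite{HV}.

A smooth projective unitary representation determines a class in this
cohomology \cite{JN}, and the theorem of \cite{JRV} is presented there as a
first step towards a classification of such representations. The problem we
solve is the next one:
\begin{itemize}
\item[] \emph{Which Lichnerowicz cocycles come from projective unitary
representations?}
\end{itemize}
We know of no earlier example with $[\sigma]\neq0$ in any dimension $n\ge3$.
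The orbit method proposes to quantize the symplectic manifold of submanifolds
of codimension two, that is, of vortex filaments when $n=3$
\cite{MW,Bry,HV}. The line bundle exists, but this manifold is infinite
dimensional and has no Liouville measure, and polarizations are a further
difficulty \cite{GMS}. A measure is also what is missing when one tries to
prequantize a multisymplectic manifold on its space of loops.

Zambon \cite{Z} showed that the observables of
multisymplectic geometry \cite{BHR,Rogers} do not need non-degeneracy. They
are attached to any isotropic involutive subbundle of
$TM\oplus\wedge^pT^*M$, just as Courant's observables are attached to a Dirac
structure \cite{Cou}. We choose the phase space for its
measure theory and let its $2$-form be as degenerate as it likes. We take
the group $\cD$ of diffeomorphisms of $M$ of a fixed Sobolev class, with no
condition on the volume. Transgression carries the graph of a closed form on
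$M$ into the graph of a closed $2$-form on $\cD$, and observables to
observables.\\

In the first part of the paper (\S\ref{trans}--\S\ref{hilb}) we set up this
transgression and attach a Hilbert space to each Hermitian line bundle over a
covering of $\cD$. The main result is
\begin{itemize}
\item Thm.~\ref{engine}: a Lie group which acts on such a line bundle, and
covers left translations by smooth diffeomorphisms, has a smooth unitary
representation on this Hilbert space.
\end{itemize}
Measures on groups of finitely differentiable diffeomorphisms which are
quasi-invariant under smoother ones were discovered by Shavgulidze
\cite{Sh}; see also \cite[Ch.~11]{Bog}. The idea of pulling back a Gaussian
measure by a nonlinear differential operator whose leading terms are
unchanged by left translations is his. We give a self-contained version,
because we need smooth densities and a dense invariant space of smooth
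vectors.\\

The second part (\S\ref{forms}--\S\ref{ext}) contains the applications:
\begin{itemize}
\item Thm.~\ref{preq}: the Lie algebra of observables of an integral closed
form of any degree $\ge2$, degenerate or not, is represented by essentially
skew-adjoint operators, with any prescribed integral central character.
\item Thm.~\ref{main}: every central extension by the circle of
$\Diff_{\exa}(M,\mu)$, of $\Diff_0(M,\mu)$, or of a connected covering of one
of them, has a faithful smooth unitary representation and an irreducible one,
in which the circle acts by scalars.
\item Cor.~\ref{class}: the cocycle $c_\sigma$ comes from a smooth projective
unitary representation of the universal cover of $\Diff_{\exa}(M,\mu)$ if and
only if its periods over $2$-spheres are integers.
\end{itemize}
Thus a cocycle which integrates to the group meets no further obstruction to
unitarity. We determine the cocycles of the representations, and do not
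classify the representations themselves; see \S\ref{open}.\\

\noindent\textbf{Conventions.}
Throughout, $M$ is a closed connected oriented manifold of dimension $n$, and
$\TT=U(1)$. We identify the Lie algebra of $\TT$ with $\RR$ through
$t\mapsto e^{2\pi it}$. Lie groups are modelled on Fr\'echet spaces. A map is
smooth if all its iterated directional derivatives exist and are jointly
continuous. A vector in a unitary representation is \emph{smooth} if its orbit
map is smooth, and the representation is \emph{smooth} if such vectors are
dense. Smooth representations are strongly continuous.

\section{Observables and their transgression}\label{trans}

In this section we recall the observables of a closed form and transport them
to a group of Sobolev diffeomorphisms.

\subsection{Observables}
Let $p\ge1$. The bundle $E^p=TM\oplus\wedge^pT^*M$ carries the pairing and the
Dorfman bracket
\[
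\la X+\xi,Y+\eta\ra=\iota_X\eta+\iota_Y\xi,\qquad
[\![X+\xi,Y+\eta]\!]=[X,Y]+L_X\eta-\iota_Yd\xi .
\]
If $\omega$ is a closed $(p+1)$-form, then
$\gr(\omega)=\{X-\iota_X\omega\}$ is isotropic and involutive
\cite[\S3]{Z}.

\begin{defi}\label{obs}
An \emph{observable} of $\omega$ is a pair $(X,\alpha)$, where $X$ is a vector
field and $\alpha$ is a $(p-1)$-form taken modulo exact forms, such that
$X+d\alpha$ is a section of $\gr(\omega)$. We write $\fo(M,\omega)$ for the
space of observables, with the bracket
\[
[(X,\alpha),(Y,\beta)]=([X,Y],\{\alpha,\beta\}),\qquad
\{\alpha,\beta\}=\iota_Xd\beta=\iota_Y\iota_X\omega .
\]
\end{defi}

The Jacobiator of $\{\cdot,\cdot\}$ is exact \cite[\S6]{Z}, so $\fo(M,\omega)$
is a Lie algebra. Apart from the fact that we record the vector field, which
$\alpha$ need not determine, it is the degree zero cohomology of the Lie
$p$-algebra constructed there. The pairs $(0,\alpha)$ form a central copy of
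$H^{p-1}(M,\RR)$. For a volume form, $\fo(M,\mu)$ is the universal central
extension of $\fX_{\exa}(M,\mu)$ when $n\ge3$ \cite{JRV}.

\subsection{Transgression}
We fix the integers
\[
m=2n+2,\qquad s=n+2m,
\]
and let $\cD$ be the identity component of the group of diffeomorphisms of $M$
of Sobolev class $H^s$. Its elements are of class $C^{2m}$. We use two
standard facts \cite{EM,Pal}.
\begin{itemize}
\item[(D1)] $\cD$ is a separable Hilbert manifold and a topological group. The
identity component $\Diff_0(M)$ of the group of smooth diffeomorphisms is
dense in $\cD$, and its inclusion is a weak homotopy equivalence.
\item[(D2)] Let $s-r>n/2$, and let $F$ be a smooth map over $M$ from the
manifold of invertible $r$-jets to a vector bundle. Then $f\mapsto F(j^rf)$ is
a smooth map from $\cD$ to the sections of class $H^{s-r}$. It is jointly
smooth if $F$ depends smoothly on a parameter in a Fr\'echet manifold.
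Likewise, the action $(\phi,f)\mapsto\phi f=\phi\circ f$ of $\Diff_0(M)$ on
$\cD$ is smooth.
\end{itemize}
A smooth vector field $X$ on $M$ generates the vector field
$\widehat X(f)=X\circ f$ on $\cD$, and
$[\widehat X,\widehat Y]=\widehat{[X,Y]}$.

Let $\ev\colon\cD\times M\to M$ be the evaluation map, and let $\sigma$ be a
closed form on $M$. For a form $\eta$ on $M$ put
$k=\deg\eta+\deg\sigma-n$. Define a $k$-form on $\cD$ by
\begin{equation}\label{tau}
\tau_\sigma(\eta)(V_1,\dots,V_k)=
\int_M\iota_{V_k}\cdots\iota_{V_1}\big(\ev^*\eta\wedge pr_M^*\sigma\big),
\end{equation}
and set $\tau_\sigma(\eta)=0$ if $k<0$. This is the hat product of \cite{Viz}.
The integrand involves only first derivatives of the point $f\in\cD$, so the
form is smooth by (D2).

\begin{lemma}\label{cartan}
For all $\phi\in\Diff_0(M)$ and all vector fields $X$,
\[
d\,\tau_\sigma(\eta)=\tau_\sigma(d\eta),\qquad
\iota_{\widehat X}\tau_\sigma(\eta)=\tau_\sigma(\iota_X\eta),\qquad
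\phi^*\tau_\sigma(\eta)=\tau_\sigma(\phi^*\eta).
\]
If $\eta$ and $\sigma$ are closed with integral periods, so is
$\tau_\sigma(\eta)$.
\end{lemma}
\begin{proof}
The map $\ev$ is of class $C^3$, and integration over the closed fibre $M$
commutes with $d$. This gives the first identity. The other two hold because
$\ev$ relates $(\widehat X,0)$ to $X$ and satisfies
$\ev(\phi f,x)=\phi(\ev(f,x))$. The period of $\tau_\sigma(\eta)$ over a cycle
$C$ is the period of $\ev^*\eta\wedge pr_M^*\sigma$ over $C\times M$, and a
product of integral classes is integral.
\end{proof}

\begin{prop}\label{dirac}
Let $\omega$ be a closed $(p+1)$-form and $\sigma$ a closed $(n-p+1)$-form,
and put $\Omega=\tau_\sigma(\omega)$. The map
$X+\xi\mapsto\widehat X+\tau_\sigma(\xi)$ sends sections of $E^p$ to sections
of $T\cD\oplus T^*\cD$. It preserves Dorfman brackets, and it sends
$\gr(\omega)$ into $\gr(\Omega)$.

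In particular an observable $(X,\alpha)$ determines a function
$h_\alpha=\tau_\sigma(\alpha)$ with $dh_\alpha=-\iota_{\widehat X}\Omega$, and
for two observables $(X,\alpha)$ and $(Y,\beta)$ we have
\begin{equation}\label{pb}
\widehat X(h_\beta)=-\widehat Y(h_\alpha)
=\Omega(\widehat X,\widehat Y)=h_{\{\alpha,\beta\}} .
\end{equation}
If $\alpha$ is closed, then $h_\alpha$ is the constant
$\int_M\alpha\wedge\sigma$.
\end{prop}
\begin{proof}
The Dorfman bracket and the graph are defined by means of $d$, contractions
and the Lie bracket, so Lemma \ref{cartan} gives the first assertions and
\eqref{pb}. The same lemma shows that $\tau_\sigma$ kills exact $(p-1)$-forms,
so $h_\alpha$ is well defined. If $\alpha$ is closed, then $dh_\alpha=0$, and
we evaluate at the identity.
\end{proof}

\begin{remark}
The form $\Omega$ is in general very degenerate, even when $\omega$ is a
volume form. For instance, its kernel contains every tangent vector that
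vanishes on $\supp\sigma$. If $\omega=\mu$ and $\sigma$ is replaced by the
current of a submanifold $N$ of codimension two, then $\Omega$ becomes the
pullback of the Marsden--Weinstein form under $f\mapsto f(N)$. We do not
divide by the kernel.
\end{remark}

\section{Review: Gaussian measures}\label{gauss}

In this section we fix a Gaussian measure on a space of vector fields and
recall how it transforms.

Choose a Riemannian metric on $M$ and put $\Lambda=(1+\nabla^*\nabla)^{1/2}$.
Let $H^t$ be the space of vector fields with the inner product
$\la\Lambda^t\cdot,\Lambda^t\cdot\ra_{L^2}$. By Weyl's law the inclusion
$H^{t+a}\subset H^t$ is compact for $a>0$, Hilbert--Schmidt for $a>n/2$, and
of trace class for $a>n$. We use the four spaces
\[
W_0=H^{3n+2}\ \subset\ H=H^{2n+1}\ \subset\ W_1=H^{n+1}\ \subset\ W=H^{n}.
\]
Observe that $W=H^{s-2m}$ and $W_0=H^{s-m}$. The inner products of $H$ and of
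$W_1$ extend to continuous bilinear forms on $W_0\times W$, and the first of
these identifies $W_0$ with the dual of $W$. The inclusion $W_0\subset H$ is
of trace class.

Let $\gamma$ be the centred Gaussian measure on $W$ with Cameron--Martin space
$H$. It is positive on non-empty open sets. Since $H\subset W_1$ is
Hilbert--Schmidt, $\gamma(W_1)=1$. We need the following case of the change of
variables theorem of Kuo and Ramer.

\begin{thm}[\cite{Kuo,Ramer}]\label{kuo}
Let $T$ be a diffeomorphism between open subsets of $W$ of the form
$T(x)=x+K(x)$, where $K$ is a smooth map into $W_0$. Then
$\gamma(TA)=\int_AJ_T\,d\gamma$ for all Borel subsets $A$ of the domain, where
\[
J_T(x)=\big|\det\big(1+dK_x|_H\big)\big|\,
\exp\Big(-\la K(x),x\ra_H-\tfrac12\|K(x)\|_H^2\Big).
\]
\end{thm}

The operator $dK_x|_H$ is of trace class on $H$, since it factors through
$W_0$. The operator $1+dK_x|_H$ is injective because $dT_x$ is, so its
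Fredholm determinant is non-zero. Hence $J_T$ is smooth and positive. If $K$
depends smoothly on a parameter, then so does $dK_x\colon W\to W_0$ in the
operator norm, and $J_T$ is jointly smooth.

We also record that $T$ maps the points of $W_1$, and only those, into $W_1$,
and that for such points
\begin{equation}\label{norm}
\|T(x)\|_{W_1}^2-\|x\|_{W_1}^2=2\la K(x),x\ra_{W_1}+\|K(x)\|_{W_1}^2 .
\end{equation}
The right-hand side is defined and smooth on the whole domain of $T$, again
jointly with parameters.

\section{Hilbert spaces from Sobolev diffeomorphisms}\label{hilb}

In this section we construct a measure on $\cD$ and the representations that
it defines.

\subsection{A chart adapted to left translations}

\begin{prop}\label{chart}
There are an open neighbourhood $U$ of the identity in $\cD$ and a
diffeomorphism $\kappa$ from $U$ onto an open subset of $W$ such that
\[
(\phi,f)\mapsto\kappa(\phi f)-\kappa(f)
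\]
is a smooth map into $W_0$ on the open set of pairs
$(\phi,f)\in\Diff_0(M)\times U$ with $\phi f\in U$.
\end{prop}
\begin{proof}
For $f\in\cD$ and $x\in M$ consider the germ
\[
f_x=\exp_{f(x)}^{-1}\circ f\circ\exp_x\colon(T_xM,0)\to(T_{f(x)}M,0).
\]
Let $P_xf$ be its Taylor polynomial of degree $m$, which is invertible as a
germ. Then $N_xf=(P_xf)^{-1}\circ f_x$ maps $T_xM$ to itself, and
$N_xf(v)=v+O(|v|^{m+1})$. Define
\[
Q(f)(x)=\Delta^m(N_xf)(0)\in T_xM,
\]
where $\Delta$ is the Euclidean Laplacian of $T_xM$. This is a smooth function
of $j^{2m}_xf$. By (D2), $Q\colon\cD\to W$ is smooth.

Let $\phi\in\Diff_0(M)$. We have $(\phi f)_x=\phi_{f(x)}\circ f_x$, and
therefore
\[
N_x(\phi f)=B\circ N_xf,\qquad
B=\big(P_x(\phi f)\big)^{-1}\circ\phi_{f(x)}\circ P_xf .
\]
The polynomial $P_x(\phi f)$ is also the Taylor polynomial of degree $m$ of
$\phi_{f(x)}\circ P_xf$. Hence $B(v)=v+O(|v|^{m+1})$, and $B$ depends on $f$
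only through $j^m_xf$. Write $N_xf=\id+a$ and $B=\id+a'$. Both $a$ and $a'$
vanish to order $m+1$, so
\[
B\circ N_xf=\id+a+a'+O(|v|^{2m+1}).
\]
The operator $\Delta^m$ at $0$ only sees Taylor coefficients of degree $2m$.
Thus
\[
Q(\phi f)(x)-Q(f)(x)=\Delta^mB(0),
\]
which is a smooth function of $\phi$ and $j^m_xf$. By (D2),
$Q(\phi f)-Q(f)$ is smooth as a map into $H^{s-m}=W_0$.

Next we compute the derivative $A$ of $Q$ at the identity. Let $f$ vary with
initial velocity $V$, and identify $T_{f(x)}M$ with $T_xM$ by parallel
transport; this does not affect $N_xf$. The variation of $f_x$ is the
expression of $V$ in normal coordinates at $x$, plus a term that depends only
on $V(x)$. The variation of $P_xf$ has degree at most $m$ and is killed by
$\Delta^m$. So $A$ is a linear differential operator with smooth coefficients
and with the principal symbol of $(\nabla^*\nabla)^m$. It is elliptic, and
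$A\colon H^s\to W$ is Fredholm of index zero.

By elliptic regularity, the kernel of $A$ and the $L^2$-orthogonal complement
of its image consist of smooth vector fields. Let $R$ be the $L^2$-projection
onto the former, followed by an isomorphism onto the latter. Then
$A+R\colon H^s\to W$ is invertible. For $f$ near the identity put
$(\log f)(x)=\exp_x^{-1}f(x)$ and
\[
\kappa(f)=Q(f)+R(\log f).
\]
By the inverse function theorem, $\kappa$ is a diffeomorphism on some
neighbourhood $U$ of the identity. Since $R$ is continuous from $H^s$ to
$W_0$, the required property follows from that of $Q$.
\end{proof}

\subsection{The measure}
Smooth functions on an infinite dimensional manifold need not be bounded on
bounded sets. The function $q$ below allows us to work with compact sets
instead.

\begin{prop}\label{measure}
There are a locally finite Borel measure $\nu$ on $\cD$ which is positive on
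non-empty open sets, a lower semicontinuous function
$q\colon\cD\to\RR\cup\{+\infty\}$ which is finite almost everywhere, and
smooth functions $J>0$ and $b$ on $\Diff_0(M)\times\cD$, such that:
\begin{itemize}
\item[a)] $\nu(\phi A)=\int_AJ(\phi,f)\,d\nu(f)$ for all Borel sets $A$;
\item[b)] $q(\phi f)=q(f)+b(\phi,f)$;
\item[c)] every point of $\cD$ has a closed neighbourhood $C$ such that
$\{(f,t):f\in C,\ q(f)\le t\le t_0\}$ is compact for every $t_0\in\RR$.
\end{itemize}
Moreover $b$ and $\log J$ satisfy the cocycle identity
$b(\phi\phi',f)=b(\phi,\phi'f)+b(\phi',f)$.
\end{prop}
\begin{proof}
By (D1), for each $f\in\cD$ there is a smooth $\phi$ with $\phi^{-1}f\in U$.
Hence countably many translates $\phi_iU$ cover $\cD$. On $\phi_iU$ we use the
chart $\kappa_i(f)=\kappa(\phi_i^{-1}f)$. By Prop.~\ref{chart}, all the maps
\begin{equation}\label{trmaps}
\kappa_j\circ\phi\circ\kappa_i^{-1},\qquad\phi\in\Diff_0(M),
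\end{equation}
have the form required in Thm.~\ref{kuo}, with $K$ jointly smooth in $\phi$
and $x$. Choose a locally finite smooth partition of unity $\{\rho_i\}$
subordinate to the cover, and set
\[
\nu=\sum_i\rho_i\,\kappa_i^*\gamma,\qquad
q=\sum_i\rho_i\,\|\kappa_i\|_{W_1}^2 .
\]
Here the norm is $+\infty$ outside $W_1$, and $0\cdot\infty=0$. Apply
Thm.~\ref{kuo} and eq.~\eqref{norm} to \eqref{trmaps} with $\phi=\id$. We find
that on $\phi_iU$
\[
\nu=w_i\,\kappa_i^*\gamma,\qquad q=\|\kappa_i\|^2_{W_1}+r_i,
\]
with smooth functions $w_i>0$ and $r_i$. The function $\|\cdot\|_{W_1}$ is
lower semicontinuous on $W$ and has compact sublevel sets. This gives the
stated properties of $\nu$ and $q$. It also gives c), if we take $C$ inside
the preimage of a closed ball in the image of $\kappa_i$ on which $r_i$ is
bounded.

Now apply Thm.~\ref{kuo} and eq.~\eqref{norm} to \eqref{trmaps} with variable
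$\phi$. We obtain smooth functions $J$ and $b$ satisfying a) and b) near any
given $(\phi,f)$. A continuous function is determined by its values
$\nu$-almost everywhere. So these local functions agree on overlaps, and the
cocycle identities, which hold almost everywhere by a) and b), hold
everywhere.
\end{proof}

\subsection{Smooth vectors}
Let $\cX\to\cD$ be a connected covering and $\cL\to\cX$ a Hermitian line
bundle. We lift $\nu,q,J,b$ to $\cX$ and keep their names. The Hilbert space
\[
\cH=L^2(\cX,\cL,\nu)
\]
is separable. By Prop.~\ref{measure}\,c), the closed subset
\[
\cY=\{(y,t)\in\cX\times\RR:q(y)\le t\}
\]
is locally compact.

\begin{defi}\label{dom}
A smooth section $\Theta$ of the pullback of $\cL$ to $\cX\times\RR$ is a
\emph{test section} if $\cY\cap\supp\Theta$ is compact. We denote by
$\cS\subset\cH$ the space of sections $\psi(y)=\Theta(y,q(y))$ obtained from
test sections.
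\end{defi}

These sections are defined almost everywhere. They are bounded and vanish
outside compact sets, so they do lie in $\cH$.

\begin{thm}\label{engine}
Let $G$ be a Lie group with a smooth homomorphism to $\Diff_0(M)$. Suppose
that $G$ acts smoothly on $\cL$ by unitary bundle automorphisms, covering its
action on $\cD$ by left translations. Then
\[
(\pi(g)\psi)(y)=J(g^{-1},y)^{1/2}\;g\,\psi(g^{-1}y)
\]
is a unitary representation of $G$ on $\cH$. The subspace $\cS$ is dense, is
invariant, and consists of smooth vectors. If $\pi(g)$ is a scalar, then $g$
acts trivially on $\cX$.
\end{thm}
\begin{proof}
That $\pi$ is a unitary representation follows from Prop.~\ref{measure}\,a)
and the cocycle identity.

Let $V\subset\cX$ be an open set of finite measure, over which $\cL$ has a
unitary frame $e$, and which is contained in a lift of a set $C$ as in
Prop.~\ref{measure}\,c). Let $\chi$ be a bounded smooth function supported in
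$V$, and let $\beta$ be a smooth function on $\RR$ vanishing for large $t$.
Then $\chi(y)\beta(t)e(y)$ is a test section. Letting $\beta$ increase to $1$,
we see that $\chi e$ lies in the closure of $\cS$. The indicator function of
any open subset of $V$ is a bounded pointwise limit of such functions $\chi$,
and countably many sets $V$ cover $\cX$. Hence $\cS$ is dense.

The group $G$ acts smoothly on $\cX\times\RR$ by $g(y,t)=(gy,t+b(g,y))$. This
action preserves $\cY$ and the graph of $q$. If $\psi$ comes from the test
section $\Theta$, then $\pi(g)\psi$ comes from
\[
\Theta_g(y,t)=J(g^{-1},y)^{1/2}\;g\,\Theta\big(g^{-1}(y,t)\big).
\]
The support of $\Theta_g$ meets $\cY$ in $gC_0$, where
$C_0=\cY\cap\supp\Theta$. So $\cS$ is invariant.

Fix $g_0\in G$ and a compact neighbourhood $C_1$ of $g_0C_0$ in $\cY$. For all
$g$ near $g_0$ we have $gC_0\subset C_1$. Since $\Theta_g(y,t)$ is jointly
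smooth, its difference quotients in $g$ converge uniformly on $C_1$, and so do
those of all its derivatives in $g$. Thus $g\mapsto\Theta_g|_{C_1}$ is a
smooth map into the Banach space of continuous sections over $C_1$. Evaluation
along the graph of $q$, followed by extension by zero, is a bounded operator
from this space to $\cH$, because the projection of $C_1$ to $\cX$ has finite
measure. It sends $\Theta_g|_{C_1}$ to $\pi(g)\psi$. Hence $\psi$ is smooth.

Finally, if $g$ moves a point of $\cX$, there is a non-empty open set $V$
disjoint from $gV$. A non-zero element of $\cH$ supported in $V$ is then
orthogonal to its image, so $\pi(g)$ is not a scalar.
\end{proof}

\section{Unitary representations from closed forms}\label{forms}

In this section we extend the prequantization representation of a Poisson
algebra to forms of higher degree. We use the Weil--Kostant theorem, which
says that a closed $2$-form with integral periods is the curvature of a circle
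bundle. It holds on separable Hilbert manifolds, since they have smooth
partitions of unity \cite[Ch.~2]{Bry}.

\begin{thm}\label{preq}
Let $p\ge1$, let $\omega$ be a closed $(p+1)$-form on $M$ with integral
periods, and let $\lambda\in H_{p-1}(M,\ZZ)$. There are a separable Hilbert
space, a dense subspace $\cS$ and a Lie algebra morphism
$D\colon\fo(M,\omega)\to\operatorname{End}(\cS)$ such that:
\begin{itemize}
\item[a)] every $D(X,\alpha)$ is essentially skew-adjoint;
\item[b)] $D(0,\alpha)=2\pi i\int_\lambda\alpha$ for every closed $\alpha$;
\item[c)] $D(X,\alpha)$ is a scalar only if $X=0$.
\end{itemize}
In particular the direct sum of these representations, over a non-empty finite
set of generators of $H_{p-1}(M,\ZZ)$, is faithful.
\end{thm}
\begin{proof}
By Poincar\'e duality there is a closed form $\sigma$ with integral periods
such that $\int_\lambda\alpha=\int_M\alpha\wedge\sigma$ for closed $\alpha$.
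By Lemma \ref{cartan}, $\Omega=\tau_\sigma(\omega)$ has integral periods.
Choose a Hermitian line bundle $\cL\to\cD$ with a connection of curvature
$-2\pi i\Omega$, and let $\cS\subset\cH$ be as in Def.~\ref{dom}, with
$\cX=\cD$.

Let $(X,\alpha)$ be an observable and $\phi_\epsilon$ the flow of $X$. Lift
$\phi_\epsilon$ to $\cL$ by parallel transport along the curve
$u\mapsto\phi_uf$, multiplied by
$\exp(-2\pi i\int_0^\epsilon h_\alpha(\phi_uf)\,du)$. This defines a smooth
action $g_\epsilon$ of $\RR$ on $\cL$, to which Thm.~\ref{engine} applies. Put
\[
D(X,\alpha)\psi=\frac{d}{d\epsilon}\Big|_{0}\pi(g_{-\epsilon})\psi,
\qquad\psi\in\cS .
\]
Let $b_X$ and $J_X$ be the derivatives at $\epsilon=0$ of
$b(\phi_\epsilon,\cdot)$ and $J(\phi_\epsilon,\cdot)$. On test sections,
$D(X,\alpha)$ is given by the differential operator
\begin{equation}\label{oper}
\nabla_{\widehat X}+b_X\,\partial_t+\tfrac12J_X+2\pi i\,h_\alpha .
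\end{equation}
So it preserves $\cS$ and is linear in $(X,\alpha)$. A dense subspace which is
invariant under a unitary one-parameter group, and on which the group is
differentiable, is a core for the generator \cite[Thm.~VIII.10]{RS}. This
proves a).

Differentiating the cocycle identities gives
\[
\widehat X(b_Y)-\widehat Y(b_X)=b_{[X,Y]},\qquad
\widehat X(J_Y)-\widehat Y(J_X)=J_{[X,Y]} .
\]
Hence the commutator of the operators \eqref{oper} for $(X,\alpha)$ and
$(Y,\beta)$ is
\[
\nabla_{\widehat{[X,Y]}}+b_{[X,Y]}\partial_t+\tfrac12J_{[X,Y]}
+2\pi i\big(\widehat X(h_\beta)-\widehat Y(h_\alpha)
-\Omega(\widehat X,\widehat Y)\big).
\]
By eq.~\eqref{pb} the last bracket equals $h_{\{\alpha,\beta\}}$. So $D$ is a
Lie algebra morphism.

Item b) is the last assertion of Prop.~\ref{dirac}. If $D(X,\alpha)$ is a
scalar, then so is $\pi(g_\epsilon)$ by a). By Thm.~\ref{engine} all
$\phi_\epsilon$ are then the identity, which proves c).
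\end{proof}

\begin{remark}
A regular higher Dirac structure is described in \cite[\S3]{Z} by a foliation
and a $(p+1)$-form, whose pullback to each leaf is closed. Its observables
restrict to observables of this pullback. Hence each compact oriented leaf on
which the form has integral periods yields representations of them, by
Thm.~\ref{preq}.
\end{remark}

\section{Unitary representations from central extensions}\label{ext}

In this section $n\ge3$ and $\mu$ is a volume form on $M$. We now pass from
Lie algebras to groups, and drop all integrality assumptions on $\mu$.

Let $\Diff_0(M,\mu)$ be the identity component of the group of
volume-preserving diffeomorphisms, with Lie algebra $\fX(M,\mu)$. The flux is
a smooth homomorphism from it onto $H^{n-1}(M,\RR)/\Gamma_\mu$, where
$\Gamma_\mu$ is a discrete subgroup, and its kernel is the connected Lie group
$\Diff_{\exa}(M,\mu)$ \cite{Ban,JRV}. For a closed $1$-form $\beta$ put
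$a_\beta(X)=\int_M\iota_X\mu\wedge\beta$. We rely on the following theorem.

\begin{thm}[Janssens--Ryvkin--Vizman \cite{JRV}]\label{jrv}
The map $[\sigma]\mapsto[c_\sigma]$ is an isomorphism from $H^2(M,\RR)$ onto
the continuous cohomology $H^2(\fX_{\exa}(M,\mu),\RR)$. Every continuous
$2$-cocycle on $\fX(M,\mu)$ is cohomologous to a finite sum
\begin{equation}\label{normal}
c_\sigma+\sum_ia_{\beta_i}\wedge a_{\beta_i'}
\end{equation}
with closed forms $\sigma,\beta_i,\beta_i'$.
\end{thm}

Central extensions of Lie groups are understood to be smooth principal
bundles.

\begin{thm}\label{main}
Let $G$ be a connected covering group of $\Diff_{\exa}(M,\mu)$ or of
$\Diff_0(M,\mu)$, the trivial covering included, and let
\[
1\to\TT\to\widehat G\to G\to1
\]
be a central extension of Lie groups. Then $\widehat G$ has
\begin{itemize}
\item[a)] a faithful smooth unitary representation, and
\item[b)] an irreducible smooth unitary representation,
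\end{itemize}
on separable Hilbert spaces, in both of which each $z\in\TT$ acts as
multiplication by $z$.
\end{thm}
\begin{proof}
We extend the circle bundle $\widehat G\to G$, together with the left action
of $\widehat G$ on it, to a covering of $\cD$.

\emph{Step 1: the covering.}
Let $G_0\subset\Diff_0(M)$ be the group covered by $G$. By Moser's theorem
with parameters \cite{EM} and by (D1), the inclusion $\Diff_0(M,\mu)\to\cD$ is
a weak homotopy equivalence. The flux is a fibration over an aspherical base.
So in both cases $G_0\to\cD$ is injective on $\pi_1$ and bijective on $\pi_k$
for $k\ge2$.

Let $\cX$ be the connected covering group of $\cD$ whose fundamental group is
the image of $\pi_1(G)$. The map $G\to\cD$ lifts to a homomorphism
$j\colon G\to\cX$, which is a weak homotopy equivalence. It is injective.
Indeed, if $j(g)=1$, then a path from $1$ to $g$ projects to a loop in $G_0$
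whose class in $\pi_1(\cD)$ comes from $\pi_1(G)$. As $\pi_1(G_0)$ injects
into $\pi_1(\cD)$, the path is closed. Thus $G$ acts freely on $\cX$ by left
translations, and this action is smooth by (D2).

\emph{Step 2: the $2$-form.}
A continuous linear splitting of the Lie algebra extension defines a
left-invariant principal connection $\theta$ on $\widehat G\to G$. Its
curvature is the left-invariant $2$-form on $G$ given by a continuous cocycle
$c$. Changing the splitting changes $c$ by an arbitrary continuous coboundary.
By Thm.~\ref{jrv} we may assume that $c$ has the form \eqref{normal}, with no
$\beta_i$ in the exact case. Let $\Omega$ be the pullback to $\cX$ of
\[
\tau_\sigma(\mu)+\sum_i\tau_{\beta_i}(\mu)\wedge\tau_{\beta_i'}(\mu).
\]
By Lemma \ref{cartan}, this $2$-form is closed and $G$-invariant. The
left-invariant form $j^*\Omega$ takes the value $c$ at the identity, so it is
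the curvature of $\theta$.

\emph{Step 3: the circle bundle.}
Being a curvature form, $j^*\Omega$ has integral periods. Since $j$ is a weak
homotopy equivalence, so has $\Omega$. Choose a principal circle bundle
$P\to\cX$ with a connection of curvature $\Omega$. The bundles $j^*P$ and
$\widehat G$ have the same curvature, so they differ by a flat bundle on $G$,
that is, by a character of $\pi_1(G)=\pi_1(\cX)$. After twisting $P$ by the
corresponding flat bundle on $\cX$, we may fix an isomorphism of bundles with
connection
\[
j^*P\cong\widehat G .
\]

\emph{Step 4: the action.}
Let $\hat g\in\widehat G$ lie over $g\in G$. The bundles $g^*P$ and $P$ have
the same curvature, so they differ by a flat bundle on $\cX$. Left
multiplication by $\hat g$ preserves $\theta$, and therefore trivializes the
pullback of this flat bundle to $G$. As $j$ is bijective on $\pi_1$, the
trivialization extends uniquely to $\cX$. In other words, there is a unique
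connection-preserving automorphism of $P$ which covers $g$ and restricts to
left multiplication by $\hat g$ on $j^*P$. By uniqueness these automorphisms
form an action of $\widehat G$ on $P$, in which $\TT$ acts as the structure
group.

To see that the action is smooth, let $y$ range over a small ball in a chart
of $\cX$, and choose a smooth family of paths $\ell_y$ from $1$ to $y$. Let
$e(y)\in P_y$ be the parallel transport of $1\in\widehat G$ along $\ell_y$.
Then $e$ is a smooth local section, and $\hat g\,e(y)$ is the parallel
transport of $\hat g$ along $g\ell_y$. In local trivializations this is
obtained by integrating smooth $1$-forms over smooth families of paths. So it
depends smoothly on $(\hat g,y)$.

\emph{Step 5: the representations.}
Apply Thm.~\ref{engine} to $\widehat G$ and to the line bundle associated with
$P$. We obtain a smooth unitary representation in which $z\in\TT$ acts as
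multiplication by $z$. An element of its kernel acts trivially on $\cX$, so it
lies in $\TT$ by Step 1, and hence equals $1$. This proves a).

The group $\widehat G$ is second countable, and its Lie algebra is a nuclear
Fr\'echet space. So b) follows from a) and Prop.~\ref{irr} below.
\end{proof}

Since $\widehat G$ is not locally compact, the existence of an irreducible
constituent is not automatic. It is supplied by the next proposition, which is
proved in Appendix \ref{app}.

\begin{prop}\label{irr}
Let $G$ be a connected second countable Lie group modelled on a nuclear
Fr\'echet space. Suppose that $G$ has a smooth unitary representation on a
non-zero separable Hilbert space, in which a subgroup $Z$ acts by a character
$\chi$. Then $G$ has an irreducible smooth unitary representation, on a
separable Hilbert space, in which $Z$ acts by $\chi$.
\end{prop}

By \cite{JN}, a smooth projective unitary representation of a connected Lie
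group is induced by a smooth unitary representation of a central extension by
$\TT$ in which $\TT$ acts by scalar multiplication, and conversely. Its
\emph{class} is the class of this extension in the continuous second
cohomology of the Lie algebra. We can now answer the question of
\S\ref{intro}.

\begin{cor}\label{class}
Let $G$ be the universal covering group of $\Diff_{\exa}(M,\mu)$, and let
$\sigma$ be a closed $2$-form on $M$. The following are equivalent:
\begin{itemize}
\item[a)] $[c_\sigma]$ is the class of a smooth projective unitary
representation of $G$;
\item[b)] $[c_\sigma]$ is the class of an irreducible one;
\item[c)] for every smooth map $F\colon S^2\to\Diff_0(M)$, writing
$\ev_F(u,x)=F(u)(x)$,
\[
\int_{S^2\times M}\ev_F^*\mu\wedge pr_M^*\sigma\in\ZZ .
\]
\end{itemize}
\end{cor}
\begin{proof}
The integral in c) is the period of $\tau_\sigma(\mu)$ over $F$. By Steps 1
and 2 above, these numbers are exactly the periods over $\pi_2(G)$ of the
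left-invariant form defined by $c_\sigma$. If a) holds, that form is the
curvature of a circle bundle, which gives c). A continuous cocycle with
integral periods over $\pi_2$ integrates to a central extension by $\TT$ of
the simply connected group \cite[\S7]{Neeb}. So c) implies b) by
Thm.~\ref{main}. Clearly b) implies a).
\end{proof}

\begin{ex}
Condition c) holds whenever $(\int_M\mu)\,\sigma$ has integral periods. So on
every $M$ the classes which occur contain a lattice of full rank in
$H^2(M,\RR)$. If $M$ is aspherical, for instance a torus, then $\ev_F$ is
homotopic to $pr_M$ and the integrals vanish. In this case \emph{every}
Lichnerowicz class comes from an irreducible smooth projective unitary
representation of $G$.
\end{ex}

\begin{remark}
Thm.~\ref{main} applies in particular to the extensions of Ismagilov and
Haller--Vizman \cite{Ism,HV}. It also shows that any central extension of one
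of our groups $G$ by a connected finite dimensional abelian Lie group $Z$ has
a faithful smooth unitary representation. One pushes the extension out along
countably many characters which separate the points of $Z$, and takes the
direct sum.
\end{remark}

\section{Open questions: polarizations and Hamiltonian groups}\label{open}

The representations of Thm.~\ref{engine} are explicit but large, as
prequantization representations usually are. The irreducible ones are obtained
from them by disintegration. We ask:
\begin{itemize}
\item[] Can an irreducible representation with non-zero Lichnerowicz class be
described geometrically, for instance by a polarization?
\end{itemize}

Step 1 of the proof of Thm.~\ref{main} uses that $\Diff_0(M,\mu)$ has the
homotopy type of $\Diff_0(M)$. Symplectomorphism groups do not have this
property in general, which leads to a second question:
\begin{itemize}
\item[] Does every central extension by $\TT$ of the group of Hamiltonian
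diffeomorphisms of a closed symplectic manifold come from a projective unitary
representation?
\end{itemize}

\appendix
\section{The proof of Proposition \ref{irr}}\label{app}

The argument is the usual disintegration, combined with the use of nuclearity
familiar from generalized eigenfunction expansions.

Let $\pi$ be the given representation, and let $\psi\ne0$ be a smooth vector.
Choose a countable dense subgroup $\Gamma\subset G$ which contains a dense
subgroup of $Z$. The groups $\pi(\Gamma)$ and $\pi(G)$ have the same
commutant. A maximal abelian von Neumann subalgebra of it gives a
decomposition
\[
\pi|_\Gamma=\int^\oplus\pi_z\,dz
\]
over a standard measure space, in which almost every $\pi_z$ is irreducible
\cite[Thm.~8.5.2]{Dix}. For a measurable set $S$ the projection $1_S$ commutes
with $\pi(G)$. Passing to a subrepresentation, we may assume that $\psi_z\ne0$
for all $z$.

Define continuous multilinear maps on the Lie algebra $\mathfrak g$ by
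\[
A^0=\psi,\qquad
A^k(\xi_1,\dots,\xi_k)=d\pi(\xi_1)\cdots d\pi(\xi_k)\psi .
\]
For a smooth path $g_t$ in $G$ put $\eta_t=g_t^{-1}\dot g_t$. For
$\xi\in\mathfrak g^k$ we have
\begin{equation}\label{ftc}
\pi(g_1)A^k(\xi)-\pi(g_0)A^k(\xi)=\int_0^1\pi(g_t)A^{k+1}(\eta_t,\xi)\,dt .
\end{equation}

Fix $k$, and choose a continuous seminorm $p$ with
$\|A^k(\xi)\|\le\prod_ip(\xi_i)$. By nuclearity there is a continuous Hilbert
seminorm $p_k\ge p$, with an orthonormal basis $\{e_i\}$, such that
$\sum_ip(e_i)^2<\infty$. The function
\[
C_k(z)^2=\sum_{i_1,\dots,i_k}\|A^k(e_{i_1},\dots,e_{i_k})_z\|^2
\]
is then integrable. Expanding in this basis, we obtain for almost every $z$ a
multilinear map $A^k_z$ into the space of $\pi_z$ such that
\begin{equation}\label{bound}
\|A^k_z(\xi)\|\le C_k(z)\prod_ip_k(\xi_i),
\end{equation}
and such that the field $z\mapsto A^k_z(\xi)$ represents $A^k(\xi)$ for every
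$\xi$.

\emph{Continuity.}
Let $\ell(g)$ be the infimum of $\int_0^1p_1(\eta_t)\,dt$ over smooth paths
from $1$ to $g$. Straight lines in a chart show that $\ell(g)\to0$ as $g\to1$.
By \eqref{ftc} with $k=0$ and \eqref{bound},
\[
\|1_S(\pi(g)\psi-\psi)\|^2\le\ell(g)^2\int_SC_1(z)^2\,dz
\]
for every measurable $S$. As $\Gamma$ is countable, for almost every $z$ we
have
\[
\|\pi_z(g)\psi_z-\psi_z\|\le\ell(g)\,C_1(z)\qquad\text{for all }g\in\Gamma .
\]
So the orbit map of $\psi_z$ is continuous for the topology that $\Gamma$
inherits from $G$. The same holds for its translates, which span a dense
subspace by irreducibility. Hence $\pi_z$ is strongly continuous on $\Gamma$.

If $g_i\in\Gamma$ converges to $g\in G$, then $g_i^{-1}g_j$ and $g_ig_j^{-1}$
tend to $1$. So $\pi_z(g_i)$ and its inverse converge strongly. This extends
$\pi_z$ to a strongly continuous irreducible unitary representation of $G$, in
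which $Z$ acts by $\chi$. By dominated convergence,
$\pi(g)=\int^\oplus\pi_z(g)\,dz$ for every $g\in G$.

\emph{Smoothness.}
Fix a chart around $1$ with convex image, and let $g_t$ be a straight segment
in it. By \eqref{bound}, the Riemann sums for the integral in \eqref{ftc}
converge both in the direct integral and in almost every fibre. So \eqref{ftc}
holds for $\pi_z$ and $A^k_z$, for almost every $z$. Choose one $z$ for which
all the above holds, and for which this identity holds for all $k$ and for a
countable dense set of endpoints and arguments $\xi$. By continuity it then
holds for all segments and all $\xi$.

The maps $F_k(g,\xi)=\pi_z(g)A^k_z(\xi)$ are jointly continuous, and
multilinear in $\xi$. The identity just obtained says that the derivative of
$F_k$ in the direction $\dot g$ is $F_{k+1}(g,g^{-1}\dot g,\xi)$. Thus if all
the $F_k$ are of class $C^r$, they are all of class $C^{r+1}$. In particular
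$F_0$ is smooth near $1$, so $\psi_z$ is a smooth vector. The smooth vectors
form a non-zero invariant subspace, which is dense because $\pi_z$ is
irreducible.\qed

\end{document}
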